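\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\UE}{\mathfrak U^{ev}}
\newcommand{\nil}{\mathfrak{Nil}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{blank}{}[section]
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{coro}{Corollary}

\title{The Chevalley groups whose Chow ring is determined\\ by elementary abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
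\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a finite field $k$, and let $p$ be a prime other than the characteristic. We determine exactly when the mod $p$ Chow ring of $BG(k)$ is the inverse limit of the Chow rings of the elementary abelian $p$-subgroups. The classification covers every isogeny type, every finite field, the torsion primes and the prime $2$. It replaces Guillot's sufficient conditions by necessary and sufficient ones.
\end{abstract}

\section*{Introduction}

\begin{blank}
Fix a prime $p$. For a finite group $\Gamma$, let $CH^*B\Gamma$ be the mod $p$ Chow ring of its classifying space over $\C$, as defined in \cite{totaro}. Restriction to the elementary abelian $p$-subgroups gives the Quillen--Yagita map
$$CH^*B\Gamma\longrightarrow \varprojlim CH^*BE,$$
where the limit is taken over inclusions and conjugations. It is an F-isomorphism \cite{yagita}. Guillot \cite{guillot} identified it with localization away from nilpotent modules in the category $\UE$ of evenly graded unstable modules over the Steenrod algebra. Thus the map is bijective exactly when $CH^*B\Gamma$ is $\nil$-closed. We then say that $\Gamma$ is \emph{closed}.
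\end{blank}

\begin{blank}
Let $G$ be a Chevalley group, that is, a split connected reductive group, and let $k=\F_q$ have characteristic different from $p$. Guillot's main theorem on these groups \cite[\S4]{guillot} says that $G(k)$ is closed under four assumptions: $p$ is odd, $p$ divides $q-1$, $G$ has no $p$-torsion, and $G$ is locally a product of groups from a certain list. The list omits $SL_n$ when $p\mid n$, and the pairs $(G_2,3)$, $(E_6,5)$, $(E_7,5)$, $(E_7,7)$, $(E_8,7)$.

The Chow ring of $GL_n(k)$ at odd primes is computed in \cite{guillot0}. Brokemper \cite{brok} later treated $GL_n(k)$ and $Sp_{2n}(k)$, including $p=2$ if $q\equiv1\bmod4$, and $SL_n(k)$ for odd $p\nmid q-1$. None of these computations concerns a torsion prime.
\end{blank}

\begin{blank}
We remove all four assumptions and decide every case. Write $G'$ for the derived group of $G$, $G_{sc}$ for the universal cover of $G'$, and $\pi$ for the kernel of $G_{sc}\to G$.

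\begin{thmA}
Let $p$ be odd. Then $G(k)$ is closed if and only if none of the following holds:
\begin{enumerate}
\item[(a)] $p$ divides both $q-1$ and $|\pi|$;
\item[(b)] $p=3$, and $G$ has a simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$;
\item[(c)] $p=5$, $q\equiv\pm1\bmod5$, and $G$ has a simple factor of type $E_8$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $p=2$. Then $G(k)$ is closed if and only if
$$G\cong G_0\times SO_{n_1}\times\cdots\times SO_{n_s}\qquad(s\ge0,\ n_i\ge3),$$
where $G_0$ has no $2$-torsion and no direct factor $Sp_{2n}$ with $n\ge1$, and where for each $i$ either $n_i$ is odd, or $n_i\equiv2$ and $q\equiv3\bmod4$.
\end{thmB}

For instance $SL_n(k)$ is closed unless $n=p=2$. When $p$ is odd and divides $q-1$, the absence of $p$-torsion is necessary and sufficient. In general it is neither: at $p=2$ the group $SO_{2n+1}(k)$ is closed and $Sp_{2n}(k)$ is not, and at $p=5$ the group $E_8(k)$ is closed exactly when $q\equiv\pm2\bmod5$.

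As in \cite{guillot}, we do not consider twisted groups or the defining characteristic. When $G(k)$ is not closed, we do not compute its Chow ring.
\end{blank}

\begin{blank}
For the necessity, we use Hemminger's computation of Lannes's $T$-functor \cite{hemm}, which shows that centralisers of elementary abelian subgroups in a closed group are closed. Lang's theorem supplies many twisted forms of such centralisers. In each excluded case we find one that either fails in degree one or carries a nilpotent Euler class.

For the sufficiency, the difficulty is that a determinant condition destroys the wreath product structure of the Sylow subgroups. We therefore study the fibres of $BGL_n(k)\to Bk^*$ over arbitrary fields, for which an induction through wreath products is possible.
\end{blank}

\begin{blank}\textbf{Notations.}\label{notations}
Chow rings have coefficients in $\F_p$ unless we say otherwise, and are graded by codimension. For quotient stacks they are defined as in \cite{EG}. Transfers are written $\tr$. We put $K\wr S_p=K^p\rtimes S_p$, and $C_p\subset S_p$ is generated by the standard cycle $\sigma$, with $CH^*BC_p=\F_p[v]$. If $A$ is abelian, $A[p]$ is its subgroup of elements killed by $p$. For finite $A$ one has $CH^*BA=CH^*BA[p]$.

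We fix a split maximal torus $T\subset G$, with Weyl group $W$, character lattice $X$, cocharacter lattice $Y$ and coroot lattice $Q^\vee$. We identify $T[2]$ with $Y/2Y$ when $p=2$. The group $G$ \emph{has $p$-torsion} if $H^*(BG_\C,\Z)$ does. By \cite{borel,steinberg}, this means that $p$ divides $|\pi|$, or that $G$ has a simple factor which is
\begin{itemize}
\item not of type $A$ or $C$, if $p=2$;
\item of type $F_4$, $E_6$, $E_7$ or $E_8$, if $p=3$;
\item of type $E_8$, if $p=5$.
\end{itemize}

We use two standard facts about an elementary abelian group $E$ of rank $n$. First, transfers from proper subgroups vanish in $CH^*BE$. Second, suppose $CH^*BE$ is finite over the subring generated by $n$ homogeneous elements. Then these are algebraically independent. If they are invariant under a group acting faithfully, whose order is the product of their degrees, they generate its ring of invariants \cite[Theorem 3.7.5]{DK}.
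\end{blank}

\begin{blank}\textbf{Organization of the paper.}
Section 1 gives the obstructions to being closed. Section 2 treats wreath products and monomial groups, and Section 3 deduces the sufficiency in both theorems. The necessity is proved in Section 4 for odd primes and in Section 5 for $p=2$. An appendix contains two lemmas on generators of Chow groups.
\end{blank}

\section{Nil-closed modules and obstructions}

\begin{blank}\textbf{Formal properties.}\label{formal}
We take the following from \cite[\S1]{guillot}. In $\UE$, the modules $CH^*BE$ are $\nil$-closed. So are direct summands, products, tensor products and inverse limits of $\nil$-closed modules. A submodule of a $\nil$-closed module is $\nil$-closed if the quotient is reduced. For a submodule of an unstable algebra, this last condition says that it contains every homogeneous element whose $p$-th power it contains.

In particular, a retract of a closed group is closed.
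\end{blank}

\begin{blank}\textbf{Centralisers.}\label{cent}
For $V$ elementary abelian, Lannes's functor $T_V$ is exact on $\UE$, and Hemminger \cite{hemm} proves
$$T_V\,CH^*B\Gamma\cong\prod_{\rho}CH^*BC_\Gamma(\rho),$$
where $\rho$ runs over the conjugacy classes of homomorphisms $V\to\Gamma$. The next argument is the one used for mod $2$ cohomology in \cite{lannes}.

\begin{lem}
If $\Gamma$ is closed, so is the centraliser of each elementary abelian $p$-subgroup $V$.
\end{lem}

\begin{proof}
There is an exact sequence $0\to CH^*B\Gamma\to I^0\to I^1$ in which $I^0$ and $I^1$ are finite products of modules $CH^*BE$. The modules $T_VI^j$ are again of this form. Hence $T_VCH^*B\Gamma$ is $\nil$-closed, and so is its summand $CH^*BC_\Gamma(V)$.
\end{proof}
\end{blank}

\begin{blank}\textbf{Degree one.}\label{degone}
Let $A(\Gamma)$ be the $\F_p$-vector space generated by symbols $[g]$, for $g\in\Gamma$ with $g^p=1$. The relations are $[hgh^{-1}]=[g]$, and $[gg']=[g]+[g']$ when $g$ and $g'$ commute. The degree one part of $\varprojlim CH^*BE$ is the dual of $A(\Gamma)$, whereas $CH^1B\Gamma=\Hom(\Gamma,\C^*)/p$. Therefore:

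\begin{lem}
If $\Gamma$ is closed, then
\begin{enumerate}
\item[(1)] a character of $\Gamma$ that is trivial on all elements of order $p$ is the $p$-th power of a character;
\item[(2)] $\dim A(\Gamma)=\dim\Gamma^{ab}/p$.
\end{enumerate}
\end{lem}
\end{blank}

\begin{blank}\textbf{A nilpotent Euler class.}\label{euler}
Let $p=2$. Let $D\subset O_2(\C)$ be dihedral of order $2m$, with $4\mid m$. For a subgroup of $O_2^n$, the prefix $S$ denotes its intersection with $SO_{2n}$. The class below is modelled on the Euler class of Edidin and Graham \cite{EG0}, and the first step of the proof adapts Field's method for $SO_{2n}$ \cite{field}.

\begin{prop}
For $n\ge2$, the group $S(D^n)$ is not closed.
\end{prop}

\begin{proof}
Put $H=S(O_2^n)$. Let $t_1,\dots,t_n$ be the first Chern classes of the coordinate characters of $H^0=SO_2^n$, and let
$$y=\tr_{H^0}^H(t_1\cdots t_n).$$
Integrally, $y$ restricts to $2^{n-1}t_1\cdots t_n$ on $H^0$. Modulo $2$, it therefore vanishes on the elementary abelian subgroups of $H^0$. It vanishes on all other elementary abelian subgroups by the double coset formula. We must show that it is nonzero in $CH^nBS(D^n)$.

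\emph{Step 1: $y$ is not divisible by $2$ in the integral Chow ring of $BH$.} The quotient of this ring by the Chern classes of the $n$ standard planes is the integral Chow ring of $GL_2^n/H$, by \cite[\S14]{totaro}. A point of $GL_2^n/H$ consists of $n$ binary quadratic forms $(a_i,b_i,c_i)$, with discriminants $d_i\ne0$, and a square root $r$ of $\prod d_i$.

Stratify by the set $I$ of indices with $a_i=0$. If $I$ is a proper subset, the stratum is open in an affine space. As coordinates take $(b_i,c_i)$ for $i\in I$ and $(a_i,b_i,d_i)$ for $i\notin I$, with one $d_i$ replaced by $r$. The closure of this stratum is cut out transversally by the functions $a_i$, $i\in I$, so its class is zero if $I\ne\emptyset$. The last stratum has two components, $r=\pm\prod b_i$. Each is open in an affine space, and their classes sum to zero.

One of these components represents $\pm y$. Indeed, on $GL_2^n/H^0$ each form is a product $\ell_i\ell_i'$ of linear forms, given up to $(s\ell_i,s^{-1}\ell'_i)$. The first coefficient of $\ell_i$ is a section of a line bundle of class $\pm t_i$. The common zero locus of these sections maps isomorphically onto one component.

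So $1$ and $y$ generate the integral Chow ring of $BH$ as a module over the Chern classes. On $H^0$ those classes restrict to $0$ and $-t_i^2$. Hence the coefficient of $t_1\cdots t_n$ in the restriction of any class is divisible by $2^{n-1}$. This proves Step 1.

\emph{Step 2: restriction from $H$ to $S(D^n)$ is injective modulo $2$.} Put $H_j=S(D^j\times O_2^{n-j})$. Let $V$ be the representation of the $j$-th factor $O_2$ induced from the character of $SO_2$ of weight $m/2$. Then $H_{j-1}/H_j=O_2/D$ is the complement of the two weight lines in $\mathbb P(V)$. Thus $BH_j$ is the complement of a divisor $i:\cZ\to\mathbb P(V)$ in the projective bundle $f:\mathbb P(V)\to BH_{j-1}$.

The hyperplane class $h$ restricts on $\cZ$ to $\pm(m/2)t_j$, which is zero modulo $2$. If $b\in CH^*BH_{j-1}$ vanishes on $BH_j$, then $f^*b=i_*a$ for some $a$, and
$$b=f_*(h\cdot f^*b)=f_*i_*(i^*h\cdot a)=0.\qedhere$$
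\end{proof}
\end{blank}

\section{Wreath products and monomial groups}

\begin{blank}\textbf{Good groups.}\label{good}
The letter $\kappa$ will denote an arbitrary field containing $\C$. Call $\Gamma$ \emph{good} if it is closed and $CH^*B\Gamma\to CH^*B\Gamma_\kappa$ is onto for every $\kappa$. Abelian groups are good.

A product of good groups is good. Indeed, $CH^*B\Gamma\otimes CH^*B\Gamma'$ maps onto $CH^*B(\Gamma\times\Gamma')_\kappa$ by Lemma \ref{fibration}. It does so injectively, as one sees on products of elementary abelian subgroups, and \ref{formal} applies.

Suppose that $\Gamma'\to\Gamma$ has a central kernel of order prime to $p$ and an image of index prime to $p$. If $\Gamma'$ is good, so is $\Gamma$. For dividing by the kernel does not change the Chow ring, by the stable element formula \cite[\S3 and Appendix]{guillot}. The transfer then splits the restriction map, compatibly with Steenrod operations and field extensions.
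\end{blank}

\begin{blank}\textbf{Wreath products.}\label{wreath}
The following is a variant of the theorem of \cite[\S2]{guillot}, which goes back to \cite{GLZ}. We use the power operation $P$ and its diagonal restriction $\St$, recalled in \ref{norm}.

\begin{prop}
If $K$ is good, so is $K\wr C_p$.
\end{prop}

\begin{proof}
Let $M=CH^*BK$, with homogeneous basis $(y_i)$, and let $R=CH^*B(K\wr C_p)$. By Lemma \ref{norm}, $R$ is spanned by the classes $v^jP(y_i)$ and by the ideal $I$ of transfers from $M^{\otimes p}$. The same classes span over every $\kappa$.

Setting $v=1$ in $\St$ gives a ring automorphism $\mathcal P$ of the completion $\prod_d M^d$. So the restrictions $v^j\St(y_i)$ of the $v^jP(y_i)$ to $K\times C_p$ are independent, while $I$ restricts to zero. Since $\tr(y^{\otimes p})=pP(y)=0$, the ideal $I$ is spanned by the transfers of the nonconstant tensors $y_{i_1}\otimes\cdots\otimes y_{i_p}$, one for each orbit. Their restrictions to $K^p$ are independent. Thus $R$ embeds in the $\nil$-closed algebra $M^{\otimes p}\times M[v]$.

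Suppose $(f_1,f_2)$ is homogeneous of degree $d$ and its $p$-th power lies in $R$. The element $f_2$ lies in the span of the $v^j\St(y_i)$ exactly when $\mathcal P^{-1}(f_2(1))$ has no component of degree greater than $d/p$. As $M$ is reduced, this follows from the corresponding property of $f_2^p$. Subtracting an element of $R$, we may assume $f_2=0$. Then $f_1^p\in I$, and $f_1$ is invariant because $M^{\otimes p}$ is reduced. Now $y\mapsto y^{\otimes p}$ is a ring isomorphism $M\to(M^{\otimes p})^{C_p}/I$, so this quotient is reduced and $f_1\in I$. We conclude by \ref{formal}.
\end{proof}
\end{blank}

\begin{blank}\textbf{Fibres.}\label{fibres}
Let $p\mid m$, and let $\delta:K\to\mu_m$ be a surjection of finite groups. A \emph{fibre} of $K$ is the fibre of $BK\to B\mu_m$ over a point with values in some $\kappa$. Such a point is the torsor of $m$-th roots of some $a\in\kappa^*$.

Over $\bar\kappa$, a fibre becomes $B\ker\delta$. We call the fibre \emph{detected} if every nonzero class on it is nonzero on $BE_{\bar\kappa}$ for some elementary abelian $E\subset\ker\delta$. Suppose a subgroup of index prime to $p$ surjects onto $\mu_m$ and has detected fibres. Then $K$ has detected fibres, by transfer.

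We begin with $\mu_m\wr S_p\to\mu_m$, $(x,\tau)\mapsto\prod x_i$. Its kernel is the reflection group $G(m,m,p)$. For $x\in\mu_m^p$, put $\sigma_x=x\sigma x^{-1}$, and let $E_x$ be generated by $\sigma_x$ and the scalars $\mu_p$.

\begin{lem}
Let $\cX$ be a fibre of $\mu_m\wr S_p$. A class on $\cX$ that vanishes on every $E_x$ is a transfer from the $S_p$-cover of $\cX$.
\end{lem}

\begin{proof}
We use the stratification method, as in \cite{MV}. Let $V\to\cX$ be the bundle given by the monomial representation, and $c_p$ its top Chern class. Then $CH^*\cX/(c_p)=CH^*(V-0)$. Write $CH^*BS_p=\F_p[u]$, where $u$ is the top Chern class of the reduced permutation representation.

Consider a subvariety of $V-0$ along which some coordinate vanishes. A component of its preimage in the $S_p$-cover has an intransitive stabiliser, which has order prime to $p$. So the class of the subvariety is a transfer.

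Taking $m$-th powers of the coordinates identifies the locus where none vanishes with
$$\bigl[\{(y_1,\dots,y_p,s)\in\Gm^{p+1}:\ y_1\cdots y_p=as^m\}/S_p\bigr].$$
Let $\Delta$ be its closed substack where all $y_i$ are equal, and write the complement as $[U/S_p]$. The group $C_p$ acts freely on $U$. By transfer from $U/C_p$, the Chow groups of $[U/S_p]$ are spanned by invariant cycles on $U$. The stabilisers have order prime to $p$, so these cycles are flat pull-backs from the variety $U/S_p$. That variety is open in $\mathbb A^{p-1}\times\Gm$, by the theorem on symmetric functions. Hence $CH^*[U/S_p]=\F_p$.

Next, $\Delta\cong\{w^p=a\}\times\Gm\times BS_p$, with $w=y_1/s^{m/p}$. Let $\Delta_j$ be its connected components, and let $d_j\in CH^{p-1}\cX$ be the class of the closure of $\Delta_j$ in $V$. We have shown that, modulo transfers, every class has the form
\begin{equation}\label{span}
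\sum_i c_p^i\,\xi_i,\qquad \xi_i=\alpha_i+\sum_j f_{ij}(u)\,d_j,\quad\alpha_i\in\F_p .
\end{equation}

Over $\bar\kappa$, the locus $\Delta$ comes from the punctured lines through the vectors $x\in\mu_m^p$. Suppose $x\in\Delta_j$. The vector $x$ is fixed by $\sigma_x$. So on $\langle\sigma_x\rangle$ we have $c_p=0$ and $d_{j'}=0$ for $j'\ne j$, while $d_j=u=-v^{p-1}$ by the self-intersection formula. Thus $\xi_i$ restricts to $\alpha_i+uf_{ij}(u)$.

On $E_x$, transfers vanish and $c_p$ is not a zero divisor. If (\ref{span}) vanishes on every $E_x$, it follows by induction on $i$ that all $\alpha_i$ and $f_{ij}$ are zero.
\end{proof}
\end{blank}

\begin{blank}\textbf{The inductive step.}\label{step}
Fix an embedding $\bar k^*\subset\C^*$. Let $K$ be one of the following: $GL_r(k)$ with $\delta=\det$, where $p\mid m=q-1$; or $\mu_m$ with $\delta$ the identity and $r=1$. Put $c_1=c_1(\delta)$, and let $c_2,\dots,c_r$ be the Chern classes of the Brauer lift of the standard representation. On diagonal matrices, the $c_j$ are the elementary symmetric functions. Consider the condition
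$$(*)\qquad\text{the Chow ring of every fibre of $K$ is generated by }c_2,\dots,c_r.$$
It holds for $r=1$.

Suppose $K_1,\dots,K_s$ satisfy $(*)$. Let $\cY'$ be a fibre of $\prod K_i$, for the product of the characters $\delta$. It maps to the fibre $B\mu_m^{s-1}$ of $\mu_m^s$. By Lemma \ref{fibration}, $CH^*\cY'$ is a quotient of $R/(c)$, where
$$R=\F_p[c_j^{(i)}],\qquad c=\sum_ic_1^{(i)}.$$
By \ref{notations}, no further relation holds on the diagonal elementary abelian subgroup of the kernel. So $CH^*\cY'=R/(c)$, and $\cY'$ is detected.

\begin{prop}
If $K$ satisfies $(*)$, every fibre $\cY$ of $K\wr S_p\to\mu_m\wr S_p\to\mu_m$ is detected.
\end{prop}

\begin{proof}
Let $\cX$ and $\cY'$ be the corresponding fibres of $\mu_m\wr S_p$ and $K^p$. Suppose $\eta\in CH^*\cY$ vanishes on all elementary abelian subgroups. By Lemma \ref{norm}, $\eta$ is the sum of a transfer from $\cY'$ and of terms $\xi_iP(y_i)$. Here $\xi_i\in CH^*\cX$, and the $y_i$ are the monomials in $c_2,\dots,c_r$.

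Let $E\subset K$ be the group of diagonal matrices killed by $p$, embedded diagonally in $K^p$. Lift $x\in\mu_m^p$ to a $p$-tuple $\tilde x$ of diagonal matrices. The group $E\times\langle\tilde x\sigma\tilde x^{-1}\rangle$ lies in the kernel and maps onto $E_x$. On it, $\eta$ restricts to $\sum\xi_i|_{E_x}\St(y_i)$, with $\xi_i|_{E_x}\in\F_p[c_1,v]$. The classes
$$v,\ c_1,\ \St(c_2),\ \dots,\ \St(c_r)$$
form a system of parameters, since $\St(c_j)\equiv c_j^p\bmod v$. Hence $\xi_i|_{E_x}=0$ for all $i$ and $x$. By Lemma \ref{fibres}, $\eta$ is a transfer from $\cY'$.

Now pass to the fibre of $K\wr C_p$, a cover of degree prime to $p$. There $\eta=\tr(a)$ with $a\in R$. Put $N=1+\sigma+\dots+\sigma^{p-1}$. As $\cY'$ is detected, $Na=cb$ for some $b\in R$, necessarily invariant. Then $N(a-c_1^{(1)}b)=0$.

Since $R$ is a permutation module, $\ker N=(1-\sigma)R+R^{C_p}$. Every invariant is a sum of norms and of elements $y^{\otimes p}$. It is therefore restricted from $K\wr C_p$, and has transfer zero. So $\tr$ vanishes on $\ker N$, and $\eta=\tr(c_1^{(1)}b)$ is a multiple of $\tr(c_1^{(1)})$. The latter is the first Chern class of the character $K\wr C_p\to\mu_m$, which vanishes on a fibre.
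\end{proof}
\end{blank}

\begin{blank}\textbf{The groups $G(m,m,p)$.}\label{monomial}
Note that $G(m,m,2)$ is dihedral of order $2m$.

\begin{prop}
Let $p\mid m$, and let $4\mid m$ if $p=2$. Then $G(m,m,p)$ is good.
\end{prop}

\begin{proof}
Take $a=1$ in \ref{fibres}. The spanning classes found there are defined over $\C$. The Quillen--Yagita map is injective by Proposition \ref{step} with $K=\mu_m$. It remains to prove surjectivity.

Let $E_0$ be the group of diagonal elements killed by $p$. Every element lying over $\sigma$ is some $\sigma_x$. So each elementary abelian subgroup is conjugate into $E_0$ or into some $E_x$. The groups $E_x$ with $x$ in a given $\Delta_j$ are conjugate.

The normaliser of $E_x$ contains the $x$-conjugate of $N_{S_p}(C_p)$. It also contains $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, with $\zeta$ of order $p$, if $p$ is odd, and $\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$ if $p=2$. Its invariants in $CH^*BE_x=\F_p[t,v]$ are thus
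$$\F_p[v^{p-1},\,t^p-v^{p-1}t]=\F_p[u,c_p].$$
For degree reasons, $d_j$ restricts on $E_x$ to a multiple of $u$. This multiple is $u$ if $x\in\Delta_j$ and $0$ otherwise. Moreover $d_j$ vanishes on $E_0$. For $p=2$ this holds because $E_0=\mu_2$. For odd $p$, the class $d_j$ is represented by a union of lines, none stable under $E_0$, so it is a sum of proper transfers.

Let $f$ lie in the inverse limit. Its component on $E_0$ is a polynomial in the Chern classes of $V$. For odd $p$ this follows from \ref{notations}, and for $p=2$ from $E_0\subset E_x$. Subtract this polynomial. The component on $E_x$, for $x\in\Delta_j$, now vanishes on $\mu_p$, so it equals $uf_j(u,c_p)$ for some $f_j$. Then $f$ is the image of $\sum_jd_jf_j(u,c_p)$.
\end{proof}
\end{blank}

\section{Chevalley groups: the closed cases}

\begin{blank}\textbf{The action of the Weyl group.}\label{faithful}
Call $G$ \emph{faithful} if $W$ acts faithfully on $Y/pY$. By Minkowski's lemma, this always holds for odd $p$. For $p=2$, the kernel $W'$ of the action is an elementary abelian $2$-group. The projectors $(1\pm w)/2$, for $w\in W'$, preserve $Y$. So $Y$ is the direct sum of the eigenlattices of $W'$.

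Decompositions of $G$ as a direct product correspond to $W$-stable decompositions of $Y$.

\begin{lem}
Let $p=2$. Suppose $G$ is not faithful and is not a nontrivial direct product. Then $G$ is $Sp_{2n}$ with $n\ge1$, or $SO_n$ with $n\ge3$, or it has rank at least $2$ and $W'=\{\pm1\}$.
\end{lem}

\begin{proof}
The group $W$ permutes the nonzero eigenlattices transitively. If there is only one, then $W'=\{\pm1\}$, and in rank one $G$ is $Sp_2$ or $SO_3$.

Otherwise some reflection moves an eigenlattice, which forces all of them to have rank one. So $Y=\Z^n$, and $W$ is a reflection group of signed permutations, transitive on the axes. After changing the signs of basis vectors, it contains $S_n$. It is larger than $S_n$, since $W'\ne1$. Hence it is $W(B_n)$ or $W(D_n)$. A signed transposition determines its root and coroot up to sign, and for a sign change there are two choices. The resulting root data are those of $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$.
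\end{proof}

In the third case $-1\in W$, so $G$ is semisimple and $\pi$ is a $2$-group. Without $2$-torsion, $G$ would be simply connected, hence equal to some $Sp_{2n}$, for which $W'$ is larger. Thus \emph{a group without $2$-torsion is faithful if and only if it has no direct factor $Sp_{2n}$.}
\end{blank}

\begin{blank}\textbf{General linear groups.}\label{GL}

\begin{prop}
If $p\mid q-1$, then $GL_n(k)$ satisfies $(*)$ for all $n$.
\end{prop}

\begin{proof}
Let $\cZ$ be a fibre. First take $n=p=2$. The normaliser $N$ of a split maximal torus (if $q\equiv1\bmod4$) or of a nonsplit one (otherwise) has odd index in $GL_2(k)$. On $N$ the Brauer lift is an actual representation $V$, and $N\cap SL_2(k)$ acts freely on $V-0$.

Over the fibre $\cY$ of $N$, the space $V-0$ is therefore a surface. Its zero-cycles are rationally trivial: each closed point is the image of a rational point of $\Gm$, over its residue field, under the proper orbit map for scalar multiplication. So $CH^*\cY$ is generated as an $\F_2[c_2]$-module in degrees at most $1$. By transfer, so is $CH^*\cZ$. By Hilbert's Theorem 90, $\operatorname{Pic}\cZ$ embeds in the character group of $SL_2(k)$, which has odd order. Hence $CH^1\cZ=0$, as required.

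In the other cases we use induction on $n$. If $n$ is not a power of $p$, choose $0<r<n$ with $p\nmid\binom nr$. Then $GL_r(k)\times GL_{n-r}(k)$ has index prime to $p$. If $n=pr$ is a power of $p$, then $GL_r(k)\wr S_p$ has index prime to $p$. Here we let $\tau\in S_p$ act by $\operatorname{sgn}(\tau)^r$ times the block permutation, which has determinant $1$. In both cases \ref{step} shows that $\cZ$ is detected.

Elementary abelian $p$-subgroups of $SL_n(k)$ are conjugate to diagonal ones. So $CH^*\cZ$ embeds in the $S_n$-invariants of $\F_p[t_1,\dots,t_n]/(\sum t_i)$. The action is faithful, as $(n,p)\ne(2,2)$. By \ref{notations}, the invariants are generated by $c_2,\dots,c_n$.
\end{proof}
\end{blank}

\begin{blank}\textbf{Symplectic similitudes.}\label{GSp}

\begin{prop}
Let $p=2$. The Chow ring of every fibre $\cZ_n$ of the multiplier $GSp_{2n}(k)\to k^*$ is generated by the Chern classes $c_2,c_4,\dots,c_{2n}$ of the Brauer lift.
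\end{prop}

\begin{proof}
On the diagonal subgroup $\{\pm1\}^n\subset Sp_{2n}(k)$, these classes are the elementary symmetric functions of $t_1^2,\dots,t_n^2$. The case $n=1$ is in \ref{GL}. Assume the result below $n$. For $r+s=n$ with $r,s>0$, Lemma \ref{fibration} then shows that $CH^*(\cZ_r\times\cZ_s)$ is the tensor product of the two Chow rings. It embeds in $\F_2[t_1^2,\dots,t_n^2]$.

If $n$ is not a power of $2$, we can choose $r$ so that $\cZ_r\times\cZ_s\to\cZ_n$ has odd degree. If $n=2r$ is a power of $2$, then $[\cZ_r^2/C_2]\to\cZ_n$ has odd degree. In that case, apply Lemma \ref{norm} over $BC_{2,\kappa}$ and argue as in the first two paragraphs of the proof in \ref{wreath}, with $M=CH^*\cZ_r$. This embeds $CH^*[\cZ_r^2/C_2]$ in $M^{\otimes2}\times M[v]$.

So $\cZ_n$ is detected in both cases. Elementary abelian $2$-subgroups of $Sp_{2n}(k)$ are conjugate into $\{\pm1\}^n$. Restriction to this group is thus injective, and it factors through $\cZ_r\times\cZ_s$. Its image lies in $\F_2[t_1^2,\dots,t_n^2]^{S_n}$.
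\end{proof}
\end{blank}

\begin{blank}\textbf{Types $A$ and $C$.}\label{AC}
Let $p\mid q-1$. Suppose $G$ is faithful and $G'$ is a direct product of groups $SL_n$ and, if $p=2$, groups $Sp_{2n}$. Put $S=G/G'$.

The standard representation of each factor extends to $G$, trivially on the other factors, by extending its highest weight to $T$. We obtain a homomorphism from $G$ to a product of groups $GL_n$ and $GSp_{2n}$, which is an isomorphism on derived groups. So each fibre of $BG(k)\to BS(k)$ is a product of fibres as in \ref{GL} and \ref{GSp}.

By Lemma \ref{fibration}, $CH^*BG(k)_\kappa$ is generated by $\dim S$ classes of degree one and by the Chern classes listed there. These generators are defined over $\C$. There are $\dim T$ of them, and the product of their degrees is $|W|$. The ring $CH^*BT(k)$ is finite over them, since it is finite over the Chern classes of a faithful representation of $G(k)$. By \ref{notations}, restriction is an isomorphism onto $(CH^*BT(k))^W$. Thus:

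\begin{prop}
Under these assumptions $G(k)$ is good.
\end{prop}
\end{blank}

\begin{blank}\textbf{Simple groups at odd primes.}\label{simple}

\begin{prop}
Let $p$ be odd, and let $G$ be simple and simply connected. If neither (b) nor (c) of Theorem A holds, then $G(k)$ is good.
\end{prop}

\begin{proof}
The Sylow $p$-subgroups of the general linear, unitary, symplectic and orthogonal groups are products of groups $C\wr C_p\wr\cdots\wr C_p$ with $C$ cyclic (\cite{weir}, \cite[\S4.10]{GLS}). They are good by \ref{wreath}. This settles types $B$, $C$ and $D$, and type $A$ when $p\nmid q-1$. The rest of type $A$ is in \ref{AC}.

For exceptional $G$, let $e$ be the order of $q$ modulo $p$. If $ep$ divides no degree of $W$, a Sylow $p$-subgroup lies in a torus \cite[\S25]{MT}, and we are done. The table lists the remaining cases, with $q\equiv\epsilon=\pm1\bmod p$ and $SL^{-}=SU$.
$$\begin{array}{c|c|c|c}
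G&p&e&\Gamma'\\ \hline
G_2&3&1,2&SL_3^\epsilon(q)\\
E_6&5&1&SL_6(q)\times SL_2(q)\\
E_7&5,7&1,2&SL_8^\epsilon(q)\\
E_8&7&1,2&Spin^+_{16}(q)\\
E_8&5&4&SU_5(q^2)
\end{array}$$
A subgroup of maximal rank \cite{LSS} gives a map $\Gamma'\to G(k)$ with central kernel of order at most $2$. The order formulas show that its image has index prime to $p$. In the last row, for instance, both orders have $5$-part $5\,(q^2+1)_5^4$.

By \ref{good}, it suffices that $\Gamma'$ be good. This is already known for the second and fourth rows. In the other three rows, $\Gamma'$ contains a good subgroup of index prime to $p$. These are, in order, $G(q-\epsilon,q-\epsilon,3)$, $GL_7^\epsilon(q)$ and $G(q^2+1,q^2+1,5)$; see \ref{monomial}.
\end{proof}
\end{blank}

\begin{blank}\textbf{Sufficiency in Theorems A and B.}\label{suff}
Write $G=(G_{sc}\times S)/\Lambda$, where $S$ is the central torus and $\Lambda$ is a finite diagonalisable group embedded in the centre of $G_{sc}$. Isogenous connected groups have the same number of $k$-points. So by \ref{good}, goodness descends along a central isogeny whose kernel has no $k$-point of order $p$.

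Let $p$ be odd, and suppose (a), (b) and (c) all fail. If $p\nmid q-1$, then $|\Lambda(k)|$ is prime to $p$, and \ref{simple} shows that $G(k)$ is good. If $p\mid q-1$, we may replace $\Lambda$ by its $p$-part, which meets $G_{sc}$ trivially. The factors not of type $A$ have centres of order prime to $p$, so they now split off. They are covered by \ref{simple}, and what remains by \ref{AC}.

Let $p=2$. The group $G_0$ is faithful by \ref{faithful}. After the same isogeny of odd degree, \ref{AC} shows that $G_0(k)$ is good.

Let $q\equiv\epsilon=\pm1\bmod4$. The group $O_2^\epsilon(q)$ is dihedral of order $2(q-\epsilon)$, and $SO_{2n+1}(k)$ contains $O_2^\epsilon(q)\wr S_n$ with odd index. Passing to a Sylow subgroup of $S_n$, we see from \ref{monomial} and \ref{wreath} that $SO_{2n+1}(k)$ is good. Finally, $SO_{2n}(k)$ contains $O_{2n-1}(k)\cong SO_{2n-1}(k)\times C_2$ with index $q^{n-1}(q^n-1)/2$. This index is odd when $n$ is odd and $q\equiv3\bmod4$. Since products of good groups are good, the sufficiency is proved.
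\end{blank}

\section{Chevalley groups: the fundamental group}

\begin{blank}\textbf{Twisted centralisers.}\label{twist}
We now identify algebraic groups with their points over $\bar k$, and write $F$ for the Frobenius map. For $n\in G$, put $F_n(g)=nF(g)n^{-1}$. By Lang's theorem $G^{F_n}\cong G(k)$. So by \ref{cent}, \emph{if $G(k)$ is closed and $F_n$ fixes an elementary abelian $p$-subgroup $E$ pointwise, then $C_G(E)^{F_n}$ is closed.}

We recall three facts from \cite{steinberg,MT}.
\begin{itemize}
\item For $E\subset T$, the identity component of $C_G(E)$ is reductive, and its roots are those trivial on $E$. Its Weyl group $\Omega^0$ is normal in the pointwise stabiliser $\Omega\subset W$ of $E$, and $\pi_0C_G(E)=\Omega/\Omega^0$.
\item For $x\in G_{sc}$ semisimple, the commutator with $x$ identifies $\pi_0C_G(x)$ with the group of $z\in\pi$ such that $xz$ is conjugate to $x$.
\item The rational points of a simply connected semisimple group over $k$ are generated by unipotent elements.
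\end{itemize}
\end{blank}

\begin{blank}\textbf{A count in degree one.}\label{count}
Let $H$ be a connected reductive group over $k$, not necessarily split. Let $T_H$ be a maximal torus defined over $k$, and put $\pi_H=\ker(H_{sc}\to H)$. Commutators in $H$ lift canonically to $H_{sc}$. Say that $z\in\pi_H$ is \emph{attained} if it is the lifted commutator of some $y\in H$ and some $x\in T_H(k)[p]$.

\begin{prop}
The group $H(k)$ is not closed in either of the following cases.
\begin{enumerate}
\item[(1)] $p$ is odd, $T_H$ splits over $\F_{q^2}$, and some element of order $p$ in $\pi_H(k)$ is attained.
\item[(2)] $p=2$, $q\equiv1\bmod4$, $T_H$ is split, $\pi_H$ has an element of order $4$, and every element of $\pi_H[2]$ is attained.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a central extension $1\to Z\to H_1\to H\to1$ over $k$, with $Z$ a torus and $H_1'=H_{sc}$, such that the preimage $T_1$ of $T_H$ splits over the same field as $T_H$. To construct it, map a Galois lattice onto the quotient of the cocharacter lattice by the coroots, and form the fibre product. Put
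$$S=H_1/H_1',\qquad B=\operatorname{coker}(Z[p]\to S[p]),$$
and note that $\pi_H=Z\cap H_1'$.

By Lang's theorem and the third fact in \ref{twist}, $H(k)^{ab}/p$ is the cokernel of $Z(k)/p\to S(k)/p$. This is the space of $F$-coinvariants of $B$. Hence
$$\dim H(k)^{ab}/p=\dim B^F.$$
We show that $A=A(H(k))$ has larger dimension. By Lemma \ref{degone}(2), this suffices.

An element $g\in H(k)$ with $g^p=1$ has a lift $\tilde g\in H_1$ with $\tilde g^p=1$, unique up to $Z[p]$. Let $\theta'(g)\in B^F$ be the image of $\tilde g$, and put
$$\theta(g)=\tilde g^{-1}F(\tilde g)\in Z[p]/(F-1)Z[p].$$
Both are class functions on $H(k)$. Since $F$ acts on $T_1[p]$ with order prime to $p$, the group $T_1(k)[p]$ maps onto $T_H(k)[p]$ and onto $B^F$. So on $T_H(k)[p]$, the function $\theta$ vanishes and $\theta'$ is onto.

Every attained $z$ is a value of $\theta$. Indeed, let $\tilde x\in T_1(k)[p]$ and $\tilde y\in H_1$ satisfy $\tilde y\tilde x\tilde y^{-1}=\tilde xz$. Write $\tilde y=b^{-1}F(b)$ and put $\tilde g=b\tilde xb^{-1}$. Then $F(\tilde g)=\tilde gz$. So the image $g$ of $\tilde g$ is rational, and $\theta(g)=z$.

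Now let $g,h\in H(k)$ commute and be killed by $p$, and put $z=[\tilde g,\tilde h]\in\pi_H[p]$. Let $A_T\subset A$ be the image of $T_H(k)[p]$.

In case (1), $(\tilde g\tilde h)^p=1$. So $\theta$ and $\theta'$ define linear maps on $A$, and $\dim A_T\ge\dim B^F$. A nontrivial $F$-fixed element of $Z[p]$ is nonzero in the coinvariants. Hence $\theta\ne0$ and $A\ne A_T$, as required.

In case (2), $F$ acts trivially on $Z[4]$ and on $B$. Choose $s\in Z$ with $s^2=z$. Then $\tilde g\tilde hs$ is a lift of $gh$ killed by $2$. As $s$ is rational, $\theta$ is again linear on $A$, and
$$\dim A/A_T\ge\dim\pi_H[2].$$
Sending $z$ to the class of $s$ defines a homomorphism $\beta:\pi_H[2]\to B$, and $\theta'$ is linear modulo its image. Therefore
$$\dim A\ge\dim B-\dim\operatorname{im}\beta+\dim\pi_H[2]=\dim B+\dim\ker\beta .$$
The square of an element of order $4$ in $\pi_H$ lies in $\ker\beta$.
\end{proof}
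\end{blank}

\begin{blank}\textbf{Necessity in Theorem A.}\label{necA}
Let $p$ be odd and let $\zeta\in\bar k^*$ have order $p$. Consider a product of groups $SL_{r}$ with $p\mid r$, and let $2\rho^\vee$ be the sum of its positive coroots. In each factor, the element $x=(2\rho^\vee)(\zeta)$ has all $p$-th roots of unity as eigenvalues, with equal multiplicities. So $x$ is conjugate to $xz$ for every central $z$ with $z^p=1$.

Suppose (a) holds, and let $z\in\pi$ have order $p$. Its nontrivial components lie in factors $SL_r$ with $p\mid r$, or in factors $E_6$ with $p=3$. The centre of $E_6$ lies in the subgroup $SL_6$ given by the subdiagram $A_5$. So $z$ is attained, and Proposition \ref{count}(1) applies to $G$.

Suppose (a) fails and (b) or (c) holds. Then $q\equiv\epsilon=\pm1\bmod p$. In the exceptional factor, choose a simple root $\alpha$ whose removal from the extended Dynkin diagram leaves the following type.
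$$\begin{array}{c|cccc|c}
&F_4&E_6&E_7&E_8&E_8\\ \hline
p&3&3&3&3&5\\
\text{type}&A_2A_2&A_2^3&A_2A_5&A_8&A_4A_4
\end{array}$$
The coefficient of $\alpha$ in the highest root is $p$, and so is that of $\alpha^\vee$ in its coroot. Let $\omega^\vee$ be the fundamental coweight of $\alpha$. Then $2\omega^\vee\in Q^\vee$. Put $x_0=(2\omega^\vee)(\zeta)$ and $H=C_G(x_0)^0$.

In $H$ the exceptional factor is replaced by the factors of type $A$ in the table. The coroot lattice of $H$ has index $p$ in $Q^\vee$, with quotient generated by $\alpha^\vee$. The kernel of $H_{sc}\to G_{sc}$ is this quotient tensored with $\mu_p$. Let $z$ generate it, and let $x=(2\rho^\vee)(\zeta)$ be formed in the new factors of type $A$.

If $\epsilon=1$, put $n=1$. If $\epsilon=-1$, let $n$ represent the longest element of the Weyl group of the exceptional factor. That element negates $\omega^\vee$ and $\alpha^\vee$. It sends the positive roots of the new factors to their negative roots, so it negates $2\rho^\vee$ too. In either case $F_n$ fixes $x_0$, $x$ and $z$, and $T$ with the Frobenius $F_n$ splits over $\F_{q^2}$. By Proposition \ref{count}(1), $H^{F_n}$ is not closed.

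Finally, $\pi_0C_G(x_0)$ embeds equivariantly in $\pi[p]$. This has no nontrivial rational point, since (a) fails. So $C_G(x_0)^{F_n}=H^{F_n}$, and $G(k)$ is not closed.
\end{blank}

\section{Chevalley groups: the prime 2}

In this section $p=2$, except in the final summary.

\begin{blank}\textbf{Groups that are not faithful.}\label{unfaithful}

\begin{prop}
Suppose $G$ is not faithful and is not a nontrivial direct product. If $G(k)$ is closed, then $G=SO_{2r+1}$, or $G=SO_{2r}$ with $q^r\equiv3\bmod4$.
\end{prop}

\begin{proof}
We go through the list in Lemma \ref{faithful}. Let $q\equiv\epsilon=\pm1\bmod4$. Put $m=q-\epsilon$ and $D=O_2^\epsilon(q)$.

In $Sp_{2r}(k)$, the centraliser of $T[2]$ is $SL_2(k)^r$. Its retract $SL_2(k)$ has a unique involution and no quotient of order $2$. This violates \ref{degone}(2).

If $q^r\equiv1\bmod4$, the split quadratic space of dimension $2r$ is a sum of $r$ planes of type $\epsilon$. The centraliser of $\{\pm1\}^r$ in $SO_{2r}(k)$ is then $S(D^r)$. This is not closed, by \ref{euler}.

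Suppose that the rank is at least $2$ and $W'=\{\pm1\}$. Let $n\in G(k)$ represent $-1$. Then $C_G(T[2])=T\langle n\rangle$. Its fixed group under $F$ (if $\epsilon=1$) or $F_n$ (if $\epsilon=-1$) is $\Gamma=T[m]\langle n\rangle$, where $n$ inverts $T[m]$ and $n^2\in T[2]$.

If $n^2=1$, then $\Gamma$ retracts onto $(\Z/m)^2\rtimes C_2=S(D^2)$, which is not closed. If $n^2\ne1$, every involution lies in $T[m]$, since $(tn)^2=n^2$. The character with kernel $T[m]$ is not a square, because $\Gamma^{ab}$ has exponent $2$. This violates \ref{degone}(1).
\end{proof}
\end{blank}

\begin{blank}\textbf{Multipliers.}\label{mult}
Let $E\subset T[2]$, with $\Omega$ as in \ref{twist}. Let $n\in G(k)$ represent an element of $\Omega$, and put $C=C_G(E)^{F_n}$. Then $n\in C$, and each $t\in T^{F_n}$ satisfies $t=nt^qn^{-1}$. So every character $\psi$ of $C$ satisfies $\psi(t)^{q-1}=1$.

Suppose a character $\mu:C\to k^*\subset\C^*$ takes a non-square value on $T^{F_n}$. Then $\mu$ is not the square of a character. \emph{If such a $\mu$ is trivial on all involutions, $G(k)$ is not closed}, by \ref{degone}(1) and \ref{twist}. Our main source of such characters is the following.

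\begin{lem}
Suppose $\chi\in X$ is orthogonal to the roots of $C_G(E)$, its $\Omega$-orbit consists of two elements $\chi,\chi'$, and $\chi+\chi'\notin2X$. Then $G(k)$ is not closed.
\end{lem}

\begin{proof}
Take the irreducible representation of $G$ over $k$ having $\chi$ as an extremal weight. The weight spaces of $\chi$ and $\chi'$ are lines. The root subgroups of $C_G(E)$ fix them, because adding a nonzero multiple of an orthogonal root increases the length of a weight. So $C_G(E)$ acts on their sum by monomial matrices. Let $\mu$ be the product of the two nonzero entries. This is a character, equal to $\chi+\chi'$ on $T$.

Choose $n$ exchanging the two lines. Then $\mu(C)\subset k^*$. On $T$, the character $\mu$ is an odd power of a character with connected kernel. By Lang's theorem it takes a non-square value on $T^{F_n}$.

An involution of $C$ acting antidiagonally has $\mu=1$. One acting diagonally has entries $a=\pm1$ and $a^q=a$, so again $\mu=1$.
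\end{proof}
\end{blank}

\begin{blank}\textbf{Faithful groups with torsion.}\label{tors}

\begin{prop}
If $G$ is faithful and has $2$-torsion, then $G(k)$ is not closed.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of least dimension.

\emph{Step 1: reduction to factors $SL_2$ and $SO_{2r}$.} Take a simple factor of $G_{sc}$ not of type $A_1$, with highest root $\alpha$. The element $x=\alpha^\vee(-1)$ is not central.

The group $C_G(x)^0$ is faithful, and it still has $2$-torsion. Indeed, if the factor is $SL_r$ or $Sp_{2r}$, it is replaced by $SL_2\times SL_{r-2}$ or $Sp_2\times Sp_{2r-2}$. These contain the central involution of the factor, if there is one. So $\pi[2]$ lies in the fundamental group of the new derived group, and the other factors are unchanged. In any other type, the new root system is obtained by deleting the neighbour of the affine node from the extended diagram. That node has coefficient $2$ in $\alpha^\vee$, so the new coroot lattice has index $2$ in $Q^\vee$.

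By minimality and \ref{cent}, $C_G(x)$ is disconnected. So $x$ is conjugate to $xz$ for some involution $z\in\pi$ lying in the chosen factor.

In types $B$, $C$ and $E_7$, this makes the corresponding subgroup of $G$ adjoint. It is then a direct factor with $-1$ in its Weyl group, contrary to faithfulness. The other exceptional types have no central involution. In $SL_r$, comparing eigenvalues forces $r=4$, and $SL_4/\langle z\rangle=SO_6$. In $Spin_{2r}$ with $r\ge5$, comparing eigenvalues shows that $z$ generates the kernel of $Spin_{2r}\to SO_{2r}$. For $r=4$ we may assume this by triality.

Thus $G$ is a central quotient of the product of a torus, of groups $SL_2$, and of groups $SO_{2r}$ with $r\ge3$. Let $e_j\in Y$ run over the coroots of the groups $SL_2$ and the standard cocharacters of the groups $SO_{2r}$. Each $y\in Y$ has coordinates $y_j\in\frac12\Z$ along the $e_j$. Within one factor these are congruent modulo $\Z$. For each orthogonal factor, some $y$ has non-integral coordinates in it; otherwise its even sign changes would act trivially on $Y/2Y$.

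\emph{Step 2: a factor $SO_{2r}$ with $r$ odd.} Let $e_1,\dots,e_r$ belong to this factor, and let $E$ be generated by $e_1(-1),\dots,e_r(-1)$. Then $\Omega$ is the product of the even sign changes of this factor and the Weyl groups of the other factors.

Suppose $\pi$ has no element of order $4$. Then $y\mapsto y_1$ is integral on the direct summand $Y\cap\Q Q^\vee$ of $Y$, because half-integral vectors have order $4$ modulo the coroot lattice of $D_r$. Extend it to $\chi\in X$. The orbit of $\chi$ is $\{\chi,\chi'\}$, where $(\chi-\chi')(y)=2y_1$. This takes odd values, so Lemma \ref{mult} applies.

Suppose $\pi$ has an element of order $4$ and $q\equiv1\bmod4$. Write $z\in\pi[2]$ as $\prod_{\alpha\in J}\alpha^\vee(-1)$, with $J$ a set of simple roots. As $z$ is central, every node has an even number of neighbours in $J$. The diagram is a simply laced forest, so no two nodes of $J$ are adjacent. The element $x=\prod_J\alpha^\vee(\sqrt{-1})$ maps into $T[2]$, and $\prod_Js_\alpha$ sends it to $xz$. So $z$ is attained, and Proposition \ref{count}(2) applies.

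Suppose finally that $q\equiv3\bmod4$. Let $n$ represent the sign change of $e_1$ and $e_2$. Twisting by $n$ turns the natural quadratic space into a sum of two anisotropic planes and $r-2\ge1$ hyperbolic planes over $k$. Under $G\to PSO_{2r}$, an element of $C=C_G(E)^{F_n}$ gives a proper similitude $g$ of this space, up to $k^*$. It preserves each plane, since $e_j(-1)$ is not conjugate to its negative. Write $g=\bigoplus g_j$, and let $\nu$ be its multiplier. Then $\det g_j=\pm\nu$ and $\prod\det g_j=\nu^r$.

The quadratic character of $\nu$ defines $\mu:C\to\{\pm1\}$. By the end of Step 1, $Y$ maps onto the cocharacter lattice of $PSO_{2r}$. So $T^{F_n}$ maps onto the rational points of the corresponding torus, where every multiplier occurs. Thus $\mu$ takes on $T^{F_n}$ the value $-1$, a non-square in $k^*$.

For an involution of $C$, the matrix $g^2=\lambda$ is scalar. We claim that some $g_j$ is scalar. Otherwise all $g_j$ have determinant $-\lambda$, and since $r$ is odd, all are proper. A nonscalar proper similitude of an anisotropic plane is an element of $\F_{q^2}-k$, so $\lambda$ is a non-square. A proper similitude of a hyperbolic plane is diagonal, so $\lambda$ is a square. This contradiction proves the claim. Hence $\nu$ is a square and $\mu=1$ on involutions, so \ref{mult} applies.

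\emph{Step 3: all orthogonal factors have $r$ even.} Let $E_0$ be generated by all the $e_j(-1)$. If there is an orthogonal factor, $C_G(E_0)$ is disconnected: the even sign changes fix $E_0$, while no root of that factor is trivial on it.

If there is no orthogonal factor, then $|\pi|$ is even. So $y=\frac12\sum_{j\in J}e_j$ lies in $Y$ for some nonempty $J$, and we add $y(-1)$ to $E_0$. The sign change on $J$ fixes $E_0$, while the roots indexed by $J$ are nontrivial on it. Again $C_G(E_0)$ is disconnected.

Choose $E$ with $E_0\subset E\subset T[2]$, maximal such that $C_G(E)$ is disconnected. Let $Y_E\subset Y$ be its preimage. Within an orthogonal factor the $e_j(-1)$ are distinct, so $\Omega$ consists of sign changes. The subgroup $\Omega^0$ consists of all sign changes on some set $L_0$ of coordinates belonging to factors $SL_2$. By maximality,
\begin{equation}\label{fix}
(Y/2Y)^s=E\qquad\text{for every }s\in\Omega-\Omega^0 .
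\end{equation}
For such $s$ and for $y\in Y_E$, the vectors $(y\pm sy)/2$ lie in $Y$. They are eigenvectors of $s$, so they lie in $Y_E$ by (\ref{fix}). The elements $s$ generate $\Omega$. Hence $Y_E$ is the direct sum of its eigenlattices $Y_\gamma$, indexed by the characters $\gamma$ of $\Omega$. Write $Y_+$ for the invariant one, and $y_\gamma\in\frac12Y_\gamma$ for the components of $y\in Y$.

Let $L$ be the set of coordinates whose sign is changed by some element of $\Omega$. We claim that $L$ contains all or none of the coordinates of each factor. Suppose $s\in\Omega$ changes some but not all signs in an orthogonal factor. For $y\in Y_E$, the vector $(y-sy)/2\in Y$ has a zero coordinate in this factor. So all its coordinates there are integral, and therefore so are those of $y$. Then all even sign changes of the factor fix $E$, which proves the claim.

Since every $r$ is even, the sign change $w$ on $L$ belongs to $W$. It acts by $+1$ on $Y_+$ and by $-1$ on the other $Y_\gamma$, so it lies in $\Omega$. It is not in $\Omega^0$, because $L\ne L_0$. By (\ref{fix}), the map
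\begin{equation}\label{inj}
Y/Y_E\longrightarrow\tfrac12Y_+/Y_+,\qquad y\longmapsto y_+=(y+wy)/2,
\end{equation}
is injective.

Let $w'\in\Omega$ be the sign change on $L-L_0$. By faithfulness, some $y\in Y$ has $(y-w'y)/2\notin Y$. Hence $y_\gamma\notin Y_\gamma$ for some $\gamma$ with $\gamma(w')=-1$. Choose a linear form $\chi_\gamma:Y_\gamma\to\Z$ with $\chi_\gamma(y_\gamma)\notin\Z$, and extend it by zero on the other eigenspaces. It induces a nonzero map $Y/Y_E\to\frac12\Z/\Z$. By the injectivity of (\ref{inj}), the same map is induced by some $\chi_+:Y_+\to\Z$.

So $\chi=\chi_++\chi_\gamma$ lies in $X$. Its $\Omega$-orbit is $\{\chi_+\pm\chi_\gamma\}$, with sum $2\chi_+\notin2X$. For $j\in L_0$ we have $we_j=-e_j$ and $w'e_j=e_j$, so $\chi(e_j)=0$. Lemma \ref{mult} now shows that $G(k)$ is not closed.

In every case we have contradicted the choice of $G$.
\end{proof}
\end{blank}

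\begin{blank}\textbf{Summary.}
Theorem A is proved in \ref{suff} and \ref{necA}. For Theorem B, the sufficiency is in \ref{suff}. Conversely, let $G(k)$ be closed at $2$, and write $G$ as a direct product of indecomposable groups. Each factor gives a retract of $G(k)$, hence a closed group. By \ref{unfaithful}, the factors that are not faithful are special orthogonal groups of the permitted kinds. By \ref{tors}, the product $G_0$ of the faithful factors has no $2$-torsion, and by \ref{faithful} it has no direct factor $Sp_{2n}$. This proves Theorem B.

We also obtain the exact range of validity of Guillot's formula.

\begin{coro}
Let $p$ be any prime dividing $q-1$. The restriction
$$CH^*BG(k)\longrightarrow(CH^*BT(k))^W$$
is an isomorphism if and only if $G$ has no $p$-torsion and, when $p=2$, no direct factor $Sp_{2n}$ with $n\ge1$.
\end{coro}

\begin{proof}
Without $p$-torsion, every elementary abelian $p$-subgroup of $G(k)$ is conjugate into $T(k)$, and $W$ controls fusion in $T(k)$. This follows from \cite[Theorem 2.28]{steinberg} and Lang's theorem, as explained in \cite[\S3]{guillot}. The map is then the Quillen--Yagita map, and the two theorems show that it is bijective under the stated conditions.

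Conversely, if the map is bijective, $G(k)$ is closed by \ref{formal}. By the two theorems, it only remains to exclude factors $SO_n$ with $n\ge3$ when $p=2$. Such a factor contains an elementary abelian subgroup of rank $n-1$, which exceeds the rank of $SO_n$. The Krull dimension of $CH^*BG(k)$ would then exceed $\dim T$.
\end{proof}
\end{blank}

\appendix
\section{Appendix: generators of Chow groups}

The stacks in this appendix are quotients of smooth quasi-projective varieties by finite groups, over a field containing $\C$.

\begin{blank}\textbf{Fibrations.}\label{fibration}

\begin{lem}
Let $f:\cY\to\cX$ be smooth, let $\cY'\to\cY$ be finite \'etale (possibly with $\cY'$ empty), and let $y_i\in CH^*\cY$ be homogeneous. Suppose that for every field-valued point $x$ of $\cX$, the group $CH^*\cY_x$ is spanned by the $y_i$ and by transfers from $\cY'_x$. Then
$$CH^*\cY=\sum_if^*(CH^*\cX)\,y_i+\tr CH^*\cY'.$$
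\end{lem}

\begin{proof}
In a given range of degrees, replace $f$ by a smooth map of approximating varieties, whose fibres approximate those of $f$. Consider a cycle on $f^{-1}(V)$, with $V$ closed and irreducible. Apply the hypothesis at the generic point of $V$. After subtracting a transfer and multiples of the classes $y_i\cdot f^*[V]$, the cycle is equivalent to one supported over a proper closed subset of $V$. Noetherian induction finishes the proof.
\end{proof}
\end{blank}

\begin{blank}\textbf{Powers.}\label{norm}
The $p$-fold external power of a cycle is $S_p$-invariant. This defines the operation
$$P:CH^dBK\to CH^{pd}B(K\wr S_p)$$
of \cite{brosnan}. The class $P(y)$ restricts to $y^{\otimes p}$ on $K^p$. Its restriction $\St(y)\in(CH^*BK)[v]$ to $K\times C_p$ is the total Steenrod operation. The map $\St$ is a ring homomorphism. One has $\St(y)\equiv y^p\bmod v$, and $\St(y)$ is $\pm v^{d(p-1)}y$ plus terms of lower degree in $v$.

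Let $\kappa'/\kappa$ be a field extension of degree $p$, and let $U$ be a smooth quasi-projective $\kappa'$-variety with Weil restriction $RU$. The same construction gives the Weil transfer $R:CH^dU\to CH^{pd}RU$ of \cite{karp}. It commutes with external products. It is additive modulo transfers from the associated $S_p$-cover, since the mixed terms in the power of a sum have stabilisers of order prime to $p$.

The proof below uses a decomposition of the diagonal, in the spirit of \cite{totaro2}.

\begin{lem}
Let $K\to Q$ be a surjection of finite groups. Suppose the homogeneous classes $y_i\in CH^*BK$ span the Chow ring of the fibre of $BK\to BQ$ over every field-valued point. Given $\cX\to B(Q\wr S_p)$, let $\cY\to\cX$ be the pull-back of $B(K\wr S_p)$, and let $\cY'$ be the $S_p$-cover of $\cY$. Then
$$CH^*\cY=\sum_iCH^*\cX\cdot P(y_i)+\tr CH^*\cY'.$$
\end{lem}

\begin{proof}
By Lemma \ref{fibration}, we may assume $\cX=\operatorname{Spec}\kappa$. The given point then consists of an \'etale $\kappa$-algebra $\kappa'$ of degree $p$ and a $\kappa'$-point of $BQ$. If $\kappa'$ is not a field, a component of $\cY'$ has degree prime to $p$ over $\cY$, and every class is a transfer.

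Suppose $\kappa'$ is a field, and let $\cZ$ be the fibre of $BK$ over the $\kappa'$-point. Then $\cY=R\cZ$, and $P(y_i)$ restricts to $R(y_i)$. Let $U$ be an approximating variety for $\cZ$, so that $RU$ approximates $\cY$. As $U$ is open in a vector bundle over $\cZ$, the $y_i$ span its Chow groups in all degrees, over every extension field.

Choose a smooth projective compactification $\bar U$. Let $\Delta\subset\bar U\times U$ be the transposed graph of the inclusion. By Lemma \ref{fibration}, $[\Delta]=\sum\gamma_i\times y_i$ for some $\gamma_i\in CH^*\bar U$. Hence, modulo transfers,
$$[R\Delta]\equiv\sum R(\gamma_i)\times R(y_i).$$
As a correspondence, $R\Delta$ induces the restriction $CH^*R\bar U\to CH^*RU$, which is onto. So $CH^*RU$ is spanned by the $R(y_i)$ and by transfers.
\end{proof}
\end{blank}

\end{document}
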